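# A volume count proof of the Guan–Jian–Schoen theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guan, Jian and Schoen solved the Minkowski problem for entire spacelike hypersurfaces of $\mathbb R^{n,1}$ when the Gauss image is a half ball, and when $n=2$ and the data at infinity are Lipschitz. We give one short proof of both results. If the hypersurface were not entire, the gradient of its Legendre transform would be bounded on an explicit set of infinite Monge–Ampère mass. The same count proves completeness in the Lipschitz case.

## 1. The theorem

Let $n\ge2$, let $B\subset\mathbb R^n$ be the open unit ball, and put
$$\rho(y)=\sqrt{1-|y|^2}.$$
The boundary of the half ball $B^+=B\cap\{y_1>0\}$ is the union of a closed hemisphere $\Sigma$ and a closed flat face $F$.

The graph of a convex function $u$ with $|Du|<1$ is spacelike in $\mathbb R^{n,1}$. Its Gauss map is identified with $Du$, and its Gauss curvature is $\det D^2u/\rho(Du)^{n+2}$. The Minkowski problem prescribes the Gauss image $\Omega\subset B$, the curvature as a function $\eta$ on $\Omega$, and data $\varphi$ at infinity. For the Legendre transform $v=u^*$ it reads
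$$\det D^2v=\psi:=\frac1{\eta\,\rho^{n+2}}\ \text{ in }\Omega,\qquad v=\varphi\ \text{ on }\partial\Omega. \tag{1}$$
The difficulty is to show that the graph is entire, that is, $Dv(\Omega)=\mathbb R^n$.

**Theorem 1.** *Assume one of the following.*

* **(A)** *$\Omega=B^+$, and $\varphi\in C(\partial\Omega)$ is affine on $F$ and of class $C^{1,1}$ on $\Sigma$.*
* **(B)** *$n=2$, $\Omega=B$, and $\varphi$ is Lipschitz.*

*Let $\eta\in C^\infty(\Omega)$ lie between two positive constants. Then (1) has a unique convex solution $v\in C^\infty(\Omega)\cap C(\overline\Omega)$. It is strictly convex and $Dv(\Omega)=\mathbb R^n$. Hence the graph of $u=v^*$ is a smooth, entire, strictly convex spacelike hypersurface with Gauss image $\Omega$ and Gauss curvature $\eta(Du)$.*

*In case (B) the induced metric is complete. In fact, for some $c>0$,*
$$1-|Du(x)|^2\ge c\,(1+|x|)^{-2}\qquad(x\in\mathbb R^2). \tag{2}$$

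This contains the main theorems of Guan, Jian and Schoen [GJS, Theorems 4.1 and 4.5]. They also assume $\eta\in C(\overline\Omega)$ and, in case (A), $\varphi\in C^\infty(\Sigma)$.

### Earlier proofs

Li [L] treated the ball with smooth data. The proof in [GJS] uses barriers built from hypersurfaces of revolution that generalize those of Hano and Nomizu [HN]. It needs comparison results and exact asymptotics for a family of solutions of an ODE [GJS, 2.6–2.11]. It gives no separate argument for completeness.

For $n=2$ more general results are known. Bonsante and Seppi [BS] allow bounded lower semicontinuous data. Bonsante, Seppi and Smillie [BSS1] allow all lower semicontinuous data that are finite at three or more points, using a barrier built from harmonic maps. In [BSS2] they prove completeness under a condition weaker than Lipschitz continuity, by analysing geodesics of finite length.

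The simplest earlier approach I know is Nie's [N, Theorem A(1)], whose planar case goes back to Nie and Seppi [NS, §8.2]. By passing to a blow-up limit, he shows that
$$\det D^2v\ge c\operatorname{dist}(\cdot,\partial\Omega)^{2d-n}$$
forces infinite slope at a $d$-dimensional flat boundary piece on which $v$ vanishes. This handles $n=2$ and the relative interior of $F$. It does not apply at points of $\Sigma$ when $n\ge3$. There it needs the exponent $-n$, while (1) supplies only $-(n+2)/2$.

### What is new

The contribution is the proof, which simplifies three things.

1. **Entireness** follows from Lemma 2, which treats both cases and all dimensions at once. Its proof is the elementary gradient bound for convex functions together with $\int_0 ds/s=\infty$. It uses no barrier, ODE or limiting argument.
2. **Existence** follows from one comparison, which gives uniform convergence on $\overline\Omega$. No exhaustion of the domain or separate proof of boundary continuity is needed.
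3. **Completeness** follows from the same volume count, with no analysis of geodesics or principal curvatures.

For $n=2$ the statement of Lemma 2 follows from [NS, N]. To my knowledge it is new for $n\ge3$. The comparison function $-\rho$ is Li's. Playing a logarithmic divergence against a gradient bound is in the spirit of the classical Alexandrov–Heinz strict convexity theorem.

The appendices reprove the other two principal results of [GJS], Theorems 3.5 and 2.3. They are not used in the proof of Theorem 1.

## 2. Standard facts

For a convex function $w$, let $\mu_w(E)=|\partial w(E)|$ be its Monge–Ampère measure, the volume of the set of subgradients at points of $E$. It equals $\det D^2w\,dy$ when $w$ is $C^2$. In (F1)–(F3), $\Omega$ is a bounded convex domain and $w,w'\in C(\overline\Omega)$ are convex.

**(F1)** (See [F, Chapter 2].) We have $\mu_{w+w'}\ge\mu_w+\mu_{w'}$, and $\mu_w$ is weakly continuous under uniform convergence. If $\mu_w\ge\mu_{w'}$ in $\Omega$ and $w\le w'$ on $\partial\Omega$, then $w\le w'$ in $\Omega$.

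**(F2)** (Alexandrov; see [F, Chapter 2] and [H].) Let $\mu$ be a finite Borel measure on $\Omega$ and let $\varphi\in C(\partial\Omega)$. Suppose that $\Omega$ is strictly convex, or that $\varphi$ has a convex extension in $C(\overline\Omega)$. Then there is a $w$ with $\mu_w=\mu$ and $w|_{\partial\Omega}=\varphi$.

**(F3)** (Caffarelli [C1, C2]; see also [F].) Suppose that $\mu_w$ has a smooth positive density in $\Omega$. If $\ell\le w$ is affine and the set $\{w=\ell\}$ has more than one point, then all its extreme points lie on $\partial\Omega$. If $w$ is strictly convex in $\Omega$, then it is smooth there.

**(F4)** If a convex function has oscillation at most $h$ on a ball of radius $r$, then its subgradients at the centre have norm at most $h/r$. This is immediate from the definition.

The interior theory (F3) is also used in [GJS]. None of these facts concerns slopes at the boundary.

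## 3. The volume count

Given orthonormal vectors $p$ and $e$, we use the coordinates
$$y=(1-s)p+te+z,\qquad z\perp p,e,$$
where $z$ is absent if $n=2$. Then
$$\rho^2=2s-s^2-t^2-|z|^2\le 2s. \tag{3}$$
A *half cap at $p$* is a set $K=\overline B\cap\{t\ge0,\ s\le\sigma\}$ with $0<\sigma\le1$.

**Lemma 2.** *Let $v$ be convex on a half cap $K$ at $p$, with $\mu_v\ge\lambda\rho^{-n-2}dy$ in its interior for some $\lambda>0$. Then there are no affine functions $\ell,a$ with $\ell\le v\le a$ on $K$ and $\ell(p)=a(p)$.*

*Proof.* Suppose there are. Subtracting $\ell$, we may assume
$$0\le v\le a=\alpha s+\beta t+\gamma\cdot z.$$
For every small $z$, the point with $t=0$ and $s=|z|^2$ lies in $K$. So $a\ge0$ forces $\gamma=0$, and
$$0\le v\le C(s+t)\quad\text{on }K.$$
Put $s_0=\min(\sigma/2,1/10)$ and
$$R=\{0<s<s_0,\quad s<t<2s,\quad |z|^2<s\}.$$

At a point $y\in R$, (3) gives $\rho^2\ge s-5s^2\ge s/2$, so $1-|y|\ge s/4$. Thus the ball of radius $s/4$ about $y$ lies in $K$, and $0\le v\le4Cs$ on it. By (F4), all subgradients of $v$ on $R$ have norm at most $16C$. Hence $\mu_v(R)<\infty$.

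On the other hand, the slice of $R$ at level $s$ has volume proportional to $s\cdot s^{(n-2)/2}=s^{n/2}$. So by (3), for some $c>0$,
$$\mu_v(R)\ge c\int_0^{s_0}\frac{s^{n/2}}{s^{(n+2)/2}}\,ds=c\int_0^{s_0}\frac{ds}{s}=\infty .$$
This is a contradiction. $\square$

## 4. Existence, entireness and smoothness

Fix $\lambda,\Lambda>0$ with $\lambda\rho^{-n-2}\le\psi\le\Lambda^n\rho^{-n-2}$. Since $D^2(-\rho)=\rho^{-1}I+\rho^{-3}y\otimes y$, the function $-\rho$ is convex and
$$\det D^2(-\Lambda\rho)=\Lambda^n\rho^{-n-2}\ge\psi. \tag{4}$$

In case (B), (F2) applies to $\varphi$ because the disc is strictly convex. Let $L$ be the Lipschitz constant of $\varphi$ for the Euclidean distance.

In case (A), subtract an affine function so that $\varphi=0$ on $F$, and extend $\varphi|_\Sigma$ to $\Phi\in C^{1,1}(\overline B)$. For large $A$, the function $\Phi-A\rho^2$ is convex and $\Phi+A\rho^2$ is concave. Also $\varphi\ge-Ay_1$ on $\Sigma$, because $\varphi$ is Lipschitz and vanishes on the equator $\Sigma\cap F$. The convex function $\Phi-A\rho^2$ vanishes on the equator, so it is nonpositive on $F$. Therefore $\max(\Phi-A\rho^2,-Ay_1)$ is a convex extension of $\varphi$, and (F2) applies in this case too.

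### Step 1. There is a unique weak solution

For $\varepsilon>0$, (F2) gives a convex $v_\varepsilon\in C(\overline\Omega)$ with boundary values $\varphi$ and
$$\mu_{v_\varepsilon}=\psi\,\mathbf 1_{\{\rho>\varepsilon\}}\,dy.$$
The function $b_\varepsilon=-\Lambda\min(\rho,\varepsilon)$ is convex and nonpositive. By (4) it supplies the missing mass:
$$\mu_{v_\varepsilon+b_\varepsilon}\ge\psi\,dy\ge\mu_{v_\delta}\qquad\text{for all }\varepsilon,\delta>0.$$
By comparison, $v_\delta\ge v_\varepsilon+b_\varepsilon\ge v_\varepsilon-\Lambda\varepsilon$. Exchanging $\varepsilon$ and $\delta$ gives
$$|v_\varepsilon-v_\delta|\le\Lambda\max(\varepsilon,\delta).$$
So as $\varepsilon\to0$, $v_\varepsilon$ converges uniformly on $\overline\Omega$ to a convex function $v$. It has boundary values $\varphi$ and satisfies $\mu_v=\psi\,dy$. It is unique by comparison.

### Step 2. No affine function $\ell\le v$ touches $v$ on $\partial\Omega$

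Suppose that $\ell(p)=v(p)$ with $p\in\partial\Omega$.

*Case (A).* We may assume $p\in\Sigma$. Indeed, if $p$ is in the relative interior of $F$, then the nonnegative affine function $(v-\ell)|_F$ vanishes identically, and we can move $p$ to the equator.

Let $a$ be the affine function tangent at $p$ to the concave function $\Phi+A\rho^2$. Then $a(p)=v(p)$ and $v\le a$ on $\Sigma$. By convexity, $v\le a$ on the convex hull of $\Sigma$, which is $\overline\Omega$. Now $\overline\Omega$ contains a half cap at $p$: take $e=e_1$ if $p_1=0$, and take $\sigma$ small if $p_1>0$. This contradicts Lemma 2.

*Case (B).* On the half circle $\{t\ge0\}$ we have
$$v\le\varphi(p)+L|y-p|\le a:=\varphi(p)+L(s+t).$$
By convexity, $v\le a$ on the half disc. This again contradicts Lemma 2.

### Step 3. The solution is smooth and its gradient is onto

For $x\in\mathbb R^n$, consider the set where $v(y)-x\cdot y$ attains its minimum over $\overline\Omega$. It is nonempty, compact and convex. By Step 2 it misses $\partial\Omega$, so by (F3) it is a single point of $\Omega$.

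Thus $v$ is strictly convex, hence smooth by (F3), and $Dv:\Omega\to\mathbb R^n$ is a bijection. Since $\det D^2v>0$, it is a diffeomorphism. Consequently $u=v^*$ is smooth and strictly convex on $\mathbb R^n$, with
$$Du=(Dv)^{-1},\qquad \det D^2u=\eta(Du)\,\rho(Du)^{n+2}.$$
This proves Theorem 1 except for its last assertion.

## 5. Completeness in case (B)

Let $q=(1-\delta)p$ be any point of $B$, where $|p|=1$ and $0<\delta\le1$. Use the coordinates $(s,t)$ of Section 3, and subtract a constant so that $\varphi(p)=0$. The positive constants $C$ and $c$ below do not depend on $q$.

On the circle $|y-p|^2=2s$, so $|\varphi|\le L\sqrt{2s}$. Since $\sqrt s$ is concave, comparison with (4) and the convexity of $v$ give
$$-L\sqrt{2s}-\Lambda\rho\le v\le L\sqrt{2s}\quad\text{in }B.$$
Hence $|v|\le C\sqrt s$, by (3). For $s\le\frac12$, the chord of $B$ at level $s$ has half-length at least $\sqrt{3s/2}$. Applying (F4) on this chord gives
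$$|v_t|\le C\quad\text{on }P=\{\delta\le s\le\tfrac12,\ t^2\le s\}. \tag{5}$$

Put $m=2+|Dv(0)|+|Dv(q)|$. Along the segment from $q$ to the origin, $v_s$ is monotone, so $|v_s|\le m$ there. Together with (5), this gives
$$|v-v(q)|\le ms+C|t|\quad\text{on }P. \tag{6}$$

We claim that $m^2\delta\ge c$. We may assume $4m^2\delta<1$. Let
$$R=\Big\{2\delta<s<\frac1{2m^2},\quad |t|<ms\Big\}.$$
If $(s,t)\in R$, then $t^2<s/2$ and $s<1/8$. So the segment $[s/2,3s/2]\times\{t\}$ lies in $P$. By (6), $v$ has oscillation at most $Cms$ on it, and (F4) gives $|v_s(s,t)|\le Cm$. With (5), this shows that $Dv(R)$ lies in a rectangle of area $Cm$. Therefore
$$Cm\ge\mu_v(R)\ge\lambda\int_{2\delta}^{1/(2m^2)}\frac{2ms}{(2s)^2}\,ds=\frac{\lambda m}2\log\frac1{4m^2\delta}.$$
Dividing by $m$ proves the claim.

Now take $q=Du(x)$. Then $m\le C(1+|x|)$ and $1-|q|^2\ge\delta$, so the claim gives (2). The induced metric satisfies
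$$|dx|^2-(Du\cdot dx)^2\ge(1-|Du|^2)\,|dx|^2\ge\frac{c\,|dx|^2}{(1+|x|)^2}.$$
Every curve going to infinity therefore has infinite length, and the metric is complete. Theorem 1 is proved. $\square$

## Appendix A. Prescribed tangent cone

Step 1 also yields [GJS, Theorem 3.5]. We need neither the constant mean curvature hypersurfaces of Choi and Treibergs nor Delanoë's existence theorem, both of which are used there.

Call a locally convex function $h$ with $|Dh|\le1$ a *subsolution* if
$$\det D^2\xi\ge\rho(D\xi)^{n+2}$$
at every point where a $C^2$ function $\xi$ touches $h$ from above. A subsolution $u$ on $\mathbb R^n$ is an *admissible maximal solution* if
$$\int_G\rho(Dh)\,dx\le\int_G\rho(Du)\,dx$$
for every bounded domain $G$ and every subsolution $h\in C(\overline G)$ with $h=u$ on $\partial G$.

**Theorem 3.** *Suppose $E\subset\partial B$ lies in no affine hyperplane. Let $\Gamma$ be its closed convex hull, and put $V_E(x)=\sup_{\alpha\in E}\alpha\cdot x$. Then there is a convex admissible maximal solution $u$ with $\overline{Du(\mathbb R^n)}=\Gamma$ and $\lim_{r\to\infty}u(rx)/r=V_E(x)$.*

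*Proof.* **Construction.** Step 1 applies to $\Omega=\operatorname{int}\Gamma$ with $\varphi=0$ and $\eta=1$. The solution satisfies $-\rho\le v<0$ in $\Omega$. If a contact set $\{v=\ell\}$ has all its extreme points on $\partial\Omega$, then $v$ vanishes on it, so it misses $\Omega$. By (F3), $v$ is therefore strictly convex and smooth in $\Omega$. Put
$$u(x)=\max_{y\in\Gamma}\,\big(x\cdot y-v(y)\big).$$
Then $V_E\le u\le V_E+1$, which gives the stated limit. All subgradients of $u$ lie in $\Gamma$. On the open set $U=Dv(\Omega)$, the function $u$ is a smooth solution of $\det D^2u=\rho(Du)^{n+2}$, and $Du(U)=\Omega$. Hence $\overline{Du(\mathbb R^n)}=\Gamma$.

If $x\notin U$, the maximum is attained on $\partial\Omega$. So $u(x)=V_E(x)=\alpha\cdot x$ for some $\alpha\in\overline E$. Since $u\ge V_E$, any $\xi$ touching $u$ from above at $x$ has $D\xi(x)=\alpha$ and $D^2\xi(x)\ge0$. As $\rho(\alpha)=0$, it follows that $u$ is a subsolution.

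**Smooth supersolutions.** Let $w_\varepsilon=v-\varepsilon\sqrt{-v}$. The function $r\mapsto-\sqrt{-r}$ is convex with positive derivative, so $D^2w_\varepsilon>D^2v$. For $p\in\partial\Omega$, $y\in\Omega$ and $0<\tau<1$, the convexity of $v$ gives
$$w_\varepsilon\big(p+\tau(y-p)\big)\le-\varepsilon\sqrt{\tau|v(y)|}.$$
So no affine function touches $w_\varepsilon$ from below on $\partial\Omega$. As in Step 3, $u_\varepsilon=w_\varepsilon^*$ is smooth and convex on $\mathbb R^n$. It satisfies
$$|Du_\varepsilon|<1,\qquad \det D^2u_\varepsilon<\rho(Du_\varepsilon)^{n+2},\qquad u\le u_\varepsilon\le u+\varepsilon.$$

**Maximality.** Let $G$ and $h$ be as in the definition. By the strict inequality for the determinant, $h-u_\varepsilon$ has no interior maximum. Hence $h\le u_\varepsilon$, and letting $\varepsilon\to0$ gives $h\le u$.

The field $X=Du_\varepsilon/\rho(Du_\varepsilon)$ has nonnegative divergence, because $u_\varepsilon$ and $-\rho$ are convex. The concavity of $\rho$ gives
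$$\rho(Dh)-\rho(Du_\varepsilon)\le X\cdot D(u_\varepsilon-h).$$
The function $\zeta=(u_\varepsilon-h-2\varepsilon)_+$ is Lipschitz with compact support in $G$. Therefore
$$\int_{\{\zeta>0\}}\big(\rho(Dh)-\rho(Du_\varepsilon)\big)\le\int_GX\cdot D\zeta=-\int_G\zeta\operatorname{div}X\le0 .$$
As $\varepsilon\to0$, the indicator of $\{\zeta>0\}$ tends pointwise to that of $\{u>h\}$. Also $Du_\varepsilon\to Du$ almost everywhere, by convexity. Bounded convergence gives the required inequality on $\{u>h\}$. On $\{u=h\}$ the two gradients agree almost everywhere. $\square$

## Appendix B. The hypersurfaces of revolution

For $c\le1$, let $f$ solve
$$f''=f^{n-1}(1-f'^2)^{(n+2)/2}.$$
If $c<1$, take $f(0)=(1-c)^{1/n}$ and $f'(0)=0$. If $c=1$, take $f(0)=1$ and $f'(0)=(1-2^{-2/n})^{1/2}$. Let $\mathfrak H_c$ be the graph of
$$u_c(x)=\sqrt{f(x_1)^2+x_2^2+\dots+x_n^2}.$$

**Theorem 4** ([GJS, Theorem 2.3]). *$\mathfrak H_c$ is a complete entire spacelike hypersurface of Gauss curvature one. For $c<1$ it has bounded principal curvatures and Gauss image $B$. For $c=1$ it has unbounded principal curvatures and Gauss image $B^+$.*

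*Proof.* Put $\gamma=(1-f'^2)^{-1/2}$. The ODE has the first integral $\gamma^n=c+f^n$. As long as $|f'|<1$, this gives $\gamma(t)\le C(1+|t|)$. So the solution exists on $\mathbb R$ with $|f'|<1$.

If $c<1$, then $f^n\ge1-c$. If $c=1$, then $f$ and $f'$ could only vanish together, which uniqueness for the ODE excludes. Hence $f>0$ and $f''>0$. By the first integral, $|f'|\to1$ at any end where $f\to\infty$. For $c<1$ this happens at both ends, so $f'(\mathbb R)=(-1,1)$. For $c=1$, the function $f$ is positive, increasing and convex. So $f'\to0$ at $-\infty$, hence $f\to0$ there, and $f'(\mathbb R)=(0,1)$.

Parametrize $\mathfrak H_c$ by $(t,f(t)\omega)$, where $\omega=(\bar\omega,\omega_0)\in\mathbb H^{n-1}\subset\mathbb R^{n-1,1}$. The induced metric is
$$\gamma^{-2}dt^2+f^2g_{\mathbb H^{n-1}}.$$
Since $\gamma\le C(1+|t|)$, the coordinate $t$ is bounded along any curve of finite length. Then $f$ has a positive lower bound along the curve, so $\omega$ stays in a compact set. This proves completeness.

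The principal curvatures are $\gamma^3f''=(f/\gamma)^{n-1}$, once, and $\gamma/f$, with multiplicity $n-1$. Their product is one. The quantity $(\gamma/f)^n=1+cf^{-n}$ lies between $1$ and $1/(1-c)$ if $c<1$, and is unbounded if $c=1$.

Finally,
$$Du_c=\big(f'(t)\sqrt{1-|\bar y|^2},\ \bar y\big),$$
where $\bar y=\bar\omega/\omega_0$ ranges over the open unit ball of $\mathbb R^{n-1}$. The range of $f'$ now gives the Gauss image. $\square$
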